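\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ZVal}{\mathsf{ZVal}}
\newcommand{\DRise}{\mathsf{DRise}}
\newcommand{\DPeak}{\mathsf{DPeak}}
\newcommand{\SQE}{\mathsf{SQ^{E}}}
\newcommand{\DD}{\mathsf{DD}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

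\title{A short proof of the Schr\"oder case of the generalized Delta square conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Adderio, Iraci and Vanden Wyngaerd that expresses $\frac{[n-\ell]_t}{[n]_t}\langle\Delta_{h_p}\Delta_{e_{n-\ell}}\omega(p_n),e_{n-d}h_d\rangle$ as a $q,t$-enumerator of decorated square paths. About Macdonald polynomials we assume only the Cauchy identity, Macdonald--Koornwinder reciprocity and the formula for one-row shapes. We obtain as well the refinement by the number of steps on the base diagonal. The corresponding theorem for Dyck paths, which the original proof takes as an input, comes out as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DIV-square}, D'Adderio, Iraci and Vanden Wyngaerd proposed the \emph{generalized Delta square conjecture}, which brings together the square paths of Loehr and Warrington \cite{LW} and the decorations and partial labellings of Haglund, Remmel and Wilson \cite{HRW}. The main theorem of their article \cite[Theorem~7.8]{DIV-square} is the \emph{Schr\"oder case} of this conjecture, i.e. the identity
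\begin{equation}\label{eq:main}
\frac{[n-\ell]_t}{[n]_t}\langle\Delta_{h_p}\Delta_{e_{n-\ell}}\omega(p_n),e_{n-d}h_d\rangle=\sum_{P\in\SQE(p,n)^{\ast\ell,\circ d}}q^{\dinv(P)}t^{\area(P)}.
\end{equation}
For $p=\ell=d=0$ this is the $q,t$-square theorem of Can and Loehr \cite{CL}.

The proof in \cite{DIV-square} is the last link of a long chain. It matches two recursions with four summation indices, and it needs the analogous theorem for Dyck paths \cite{DIV-Dyck}, Haglund's formula for $\nabla E_{n,k}$ \cite{Hag-Sch}, the expansion of $\omega(p_n)$ in the $E_{n,k}$ \cite{CL}, and an identity for Pieri coefficients. The theorem for Dyck paths rests in turn on a summation formula of D'Adderio and Vanden Wyngaerd \cite[Theorem~3.1]{DV}, whose first proof takes about fifteen pages. D'Adderio and Romero \cite{DR} later extended that formula and shortened its proof, by means of Theta operators, Tesler's identity and the five-term relation of Garsia and Mellit \cite{GM}. The same chain with this improvement is the simplest earlier proof of \eqref{eq:main} known to us.

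Two recent works treat related statements. Baek, Hwang, La and Yang \cite{BHLY} prove the case $\ell=d=0$ for Dyck paths by partial fractions, without Macdonald polynomials. Qiu and Zhang \cite{QZ} deduce from the compositional rational shuffle theorem a formula for square paths with decorated falls, which involves a different symmetric function and different statistics.

\medskip

In this note we prove \eqref{eq:main} directly from three classical facts on Macdonald polynomials. There are three simplifications.
\begin{enumerate}
\item The summation formula of \cite{DV} takes a few lines: we write Macdonald--Koornwinder reciprocity for a one-row shape, \emph{keeping its free parameter}, and we sum over the length of the row.
\item Square paths are not reduced to Dyck paths. Once each row is replaced by one or two letters, decorated rises, decorated peaks and zero valleys are all recorded by one kind of mark, and a single insertion argument gives a product formula for every shift.
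\item The factor $[n-\ell]_t$ comes from the addition formula for $h_{n-\ell}[(1-t)X+tX]$. As a result, the $E_{n,k}$, the two identities involving them, and the Pieri coefficients all disappear.
\end{enumerate}

Several ingredients are borrowed. The refinement by the lowest diagonal goes back to Garsia and Haglund \cite{GH,Hag-Sch}, and we pass from the summation formula to a recursion as in \cite[Theorem~3.4]{DIV-Dyck}. Our doubled alphabet is that of the area words of parallelogram polyominoes \cite{ADDHL}, which were related to decorated Dyck paths in \cite{DIV-Dyck}. Building a square path outwards from the main diagonal, and comparing the resulting products for different shifts, is an idea found in \cite{LW} and in Sergel's proof of the square conjecture \cite{Sergel}.

\medskip

Section~\ref{sec:paths} contains the combinatorial definitions. In Section~\ref{sec:SF} we prove the summation formula, and we use it to evaluate a family of plethystic expressions. In Section~\ref{sec:Sch} we show that this family counts decorated square paths, and we deduce \eqref{eq:main} and its analogue for Dyck paths.

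\section{Decorated square paths}\label{sec:paths}

We recall the objects of \cite[Section~7]{DIV-square}, describing them through their area words.

\begin{definition}
A \emph{square path ending east} of size $N\geq1$ is a sequence of north and east unit steps leading from $(0,0)$ to $(N,N)$, the last of which is east. Its \emph{area word} is $a_1\cdots a_N$, where the north step in row $i$ begins on the line $y=x+a_i$. In this way the paths correspond to the integer sequences with
\[
a_1\leq 0\leq a_N\qquad\text{and}\qquad a_{i+1}\leq a_i+1\quad\text{for }1\leq i<N.
\]
The \emph{shift} is $s\coloneqq-\min_i a_i$, and the \emph{base diagonal} is the line $y=x-s$. \emph{Dyck paths} are the paths of shift $0$.
\end{definition}

\begin{definition}
A row $i\geq2$ is a \emph{rise} if $a_i=a_{i-1}+1$, and a \emph{valley} otherwise. Row $1$ is never a rise, and it is a valley when $a_1<0$. A row $i$ is a \emph{peak} if $i=N$ or $a_{i+1}\leq a_i$.

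A \emph{decorated square path} is a square path ending east together with a set $\DRise$ of rises (the \emph{decorated rises}), a set $\DPeak$ of peaks (the \emph{decorated peaks}) and a set $\ZVal$ of valleys (the \emph{zero valleys}), such that $\DPeak\cap\ZVal=\varnothing$ and the number
\[
k\coloneqq\#\{i\mid a_i=-s,\ i\notin\ZVal\}
\]
is positive. We write $\SQE(p,n)^{\ast\ell,\circ d}$ for the set of those of size $n+p$ with $|\ZVal|=p$, $|\DRise|=\ell$ and $|\DPeak|=d$. We write $\SQE(p,n\backslash k)^{\ast\ell,\circ d}$ for its subset with a given $k$, and $\DD(p,n\backslash k)^{\ast\ell,\circ d}$ for the set of Dyck paths in the latter.
\end{definition}

\begin{definition}
Let $P$ be a decorated square path. A pair of rows $i<j$ is
\begin{itemize}
\item a \emph{primary inversion} if $a_i=a_j$, $i\notin\DPeak$ and $j\notin\ZVal$;
\item a \emph{secondary inversion} if $a_i=a_j+1$, $i\notin\ZVal$ and $j\notin\DPeak$.
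\end{itemize}
The \emph{bonus dinv} is the number of rows $i\notin\ZVal$ with $a_i<0$. We let $\dinv(P)$ be the number of inversions plus the bonus dinv, and we set
\[
\area(P)\coloneqq\sum_{i\notin\DRise}(a_i+s).
\]
A subscript $q,t$ on the name of a set of paths denotes the sum of $q^{\dinv(P)}t^{\area(P)}$ over that set.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[gray!60,thin] (0,0) grid (6,6);
\draw[gray!60,thin] (1,0)--(6,5);
\draw[blue!60,line width=1.6pt] (0,0)--(1,0)--(1,3)--(4,3)--(4,4)--(5,4)--(5,6)--(6,6);
\draw (1.5,0.5) circle (0.4cm) node {$0$};
\node at (0.5,2.5) {$\ast$};
\filldraw[fill=blue!60] (4,4) circle (4pt);
\end{tikzpicture}
\caption{A path in $\SQE(1,5\backslash2)^{\ast1,\circ1}$, with $\ZVal=\{1\}$, $\DRise=\{3\}$ and $\DPeak=\{4\}$.}
\label{fig:path}
\end{figure}

For example, the path in Figure~\ref{fig:path} has area word $(-1,0,1,-1,-1,0)$, shift $1$ and area $2$. Its primary inversions are $(1,4)$, $(1,5)$, $(2,6)$, its secondary inversions are $(2,5)$, $(3,6)$, and rows $4$ and $5$ give bonus dinv, so its dinv is $7$.

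\section{Symmetric functions}\label{sec:SF}

\subsection{Notation}

Our conventions are those of \cite{Hag-Book}. We work in the ring $\Lambda$ of symmetric functions over $\mathbb{Q}(q,t)$, with the Hall scalar product $\langle\,,\rangle$, and $\Lambda_+$ is the ideal of functions without constant term. Both $h_i$ and $e_i$ are $0$ for $i<0$. We use plethystic notation, in particular the addition formulas for $h_m[X+Y]$ and $e_m[X+Y]$, the rule $e_m[-X]=(-1)^mh_m[X]$, and the series $\Exp[X]\coloneqq\sum_{m\geq0}h_m[X]$, which satisfies $\Exp[X+Y]=\Exp[X]\Exp[Y]$.

Let $M\coloneqq(1-q)(1-t)$. For a cell $c$ in column $i$ and row $j$ of a partition $\mu$, let $\chi_c\coloneqq q^{i-1}t^{j-1}$, and let $a(c)$ and $l(c)$ be its arm and leg. Set
\[
B_\mu\coloneqq\sum_{c\in\mu}\chi_c,\qquad
\Pi_\mu\coloneqq\prod_{c\in\mu/(1)}(1-\chi_c),\qquad
w_\mu\coloneqq\prod_{c\in\mu}(q^{a(c)}-t^{l(c)+1})(t^{l(c)}-q^{a(c)+1}).
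\]
The delta operators act on the modified Macdonald polynomials by $\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$. We abbreviate
\[
\Hh_\mu\coloneqq\frac{\Ht_\mu[MX]}{w_\mu},\qquad g_k\coloneqq h_k[(1-t)X],\qquad G_k\coloneqq(1-q^k)g_k.
\]
The $\Hh_\mu$ with $\mu\neq\varnothing$ form a basis of $\Lambda_+$.

As usual $[k]_q\coloneqq1+q+\dots+q^{k-1}$. For $j,k\geq1$ and $v\geq0$ we set
\begin{equation}\label{eq:gamma}
\gamma_v(k,j)\coloneqq e_v[[k]_q]\,h_{j-v}[[k]_q].
\end{equation}
This vanishes for $v>\min(j,k)$, and otherwise it equals
\[
q^{\binom v2}\qbinom{k}{v}_q\qbinom{k+j-v-1}{j-v}_q=[k]_q\cdot\frac{q^{\binom v2}\,[k+j-v-1]_q!}{[v]_q!\,[k-v]_q!\,[j-v]_q!}.
\]
The last fraction is symmetric in $j$ and $k$, so
\begin{equation}\label{eq:flip}
\gamma_v(j,k)=\frac{[j]_q}{[k]_q}\,\gamma_v(k,j).
\end{equation}

\subsection{Some basic identities}

These are the three facts that we assume. The first two (see \cite[Chapter~2]{Hag-Book}) are the formula for one-row shapes
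\begin{equation}\label{eq:row}
\Ht_{(r)}[X]=h_r\left[\frac{X}{1-q}\right]\prod_{i=1}^r(1-q^i)
\end{equation}
and the \emph{Cauchy identity}
\begin{equation}\label{eq:Cauchy}
e_m[XY]=\sum_{\mu\vdash m}\Ht_\mu[Y]\,\Hh_\mu[X].
\end{equation}
The third is \emph{Macdonald--Koornwinder reciprocity} \cite[VI~(6.6)]{Mac}, in the form of \cite[Theorem~3.3]{GHT}: for all partitions $\lambda$ and $\mu$, possibly empty,
\begin{equation}\label{eq:MK}
\Ht_\lambda[1-z+zMB_\mu]\prod_{c\in\mu}(1-z\chi_c)=\Ht_\mu[1-z+zMB_\lambda]\prod_{c\in\lambda}(1-z\chi_c).
\end{equation}

We recall how some standard identities follow from them. Taking $\lambda=\varnothing$ in \eqref{eq:MK} gives
\begin{equation}\label{eq:eval}
\Ht_\mu[1-z]=\prod_{c\in\mu}(1-z\chi_c)=\sum_{a\geq0}(-z)^ae_a[B_\mu].
\end{equation}
Since $f[1-z]=\langle f,h_m[(1-z)X]\rangle$ for $f$ homogeneous of degree $m$, this says that
\begin{equation}\label{eq:hook}
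\langle\Ht_\mu,e_ah_b\rangle=e_a[B_\mu]\qquad\text{for }\mu\vdash a+b.
\end{equation}
Now put $Y=1-z$ in \eqref{eq:Cauchy}. The coefficient of $(-z)^a$ is
\begin{equation}\label{eq:he}
h_ae_b=\sum_{\mu\vdash a+b}e_a[B_\mu]\Hh_\mu.
\end{equation}
If instead we divide by $1-z$, let $z\to1$ and replace $X$ by $X/M$, we find, for $n\geq1$,
\begin{equation}\label{eq:pn}
\omega(p_n)=(1-q^n)(1-t^n)\sum_{\mu\vdash n}\frac{\Pi_\mu}{w_\mu}\Ht_\mu.
\end{equation}
Finally, dividing \eqref{eq:MK} by $1-z$ and letting $z\to1$, we get
\begin{equation}\label{eq:MK1}
\Pi_\mu\Ht_\lambda[MB_\mu]=\Pi_\lambda\Ht_\mu[MB_\lambda]\qquad\text{for }\lambda,\mu\neq\varnothing.
\end{equation}

\subsection{The summation formula}

The next identity is a restatement of \cite[Theorem~3.1]{DV}. We derive it directly from \eqref{eq:MK}.

\begin{lemma}\label{lem:sum}
For $k\geq1$ and $a,b\geq0$,
\begin{equation}\label{eq:sum}
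\sum_{\mu\vdash a+b}e_a[B_\mu]\,G_k[B_\mu]\,\Hh_\mu=\sum_{j\geq1}\sum_{v=0}^{j}\gamma_v(k,j)\,t^{a-j+v}\,G_j\,h_{a-j+v}\,e_{b-v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m\coloneqq a+b$ and $Z\coloneqq(1-z)/(1-q)$. We have $MB_{(r)}=(1-t)(1-q^r)$, so by \eqref{eq:row} and \eqref{eq:eval} the case $\lambda=(r)$ of \eqref{eq:MK} reads
\[
\Ht_\mu[1-z]\,h_r[Z+z(1-t)B_\mu]=h_r[Z]\,\Ht_\mu[1-zt-zq^r(1-t)].
\]
Multiply by $y^r\Hh_\mu$ and sum over $r\geq0$ and $\mu\vdash m$. Using \eqref{eq:Cauchy} and then the addition formula, we get the identity of power series in $y$
\begin{align*}
\Exp[yZ]\sum_{\mu\vdash m}\Ht_\mu[1-z]\,\Exp[yz(1-t)B_\mu]\,\Hh_\mu
&=\sum_{r\geq0}y^rh_r[Z]\,e_m[(1-zt)X-zq^r(1-t)X]\\
&=\sum_{j\geq0}\Exp[q^jyZ]\,(-z)^jg_j\,e_{m-j}[(1-zt)X].
\end{align*}
We divide by $\Exp[yZ]$ and extract the coefficient of $y^k$. In $\Exp[(q^j-1)yZ]=\Exp[y(z-1)[j]_q]$ this coefficient is $0$ for $j=0$, and it is $z^k\sum_v(-z)^{-v}\gamma_v(j,k)$ for $j\geq1$, by \eqref{eq:gamma}. After cancelling $z^k$ we are left with
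\[
\sum_{\mu\vdash m}\Ht_\mu[1-z]\,g_k[B_\mu]\,\Hh_\mu=\sum_{j\geq1}\sum_{v=0}^j\gamma_v(j,k)\,(-z)^{j-v}g_j\sum_{i\geq0}(-zt)^ih_ie_{m-j-i}.
\]
Take the coefficient of $(-z)^a$ with the help of \eqref{eq:eval}, multiply by $1-q^k$, and apply \eqref{eq:flip}.
\end{proof}

\begin{remark}
Summed over $m$, the power series identity in this proof has the form of a $q$-Euler transformation for series with Macdonald polynomial argument (cf.\ \cite{BF}), one of the two series being supported on one-row shapes. We make no use of that theory.
\end{remark}

\subsection{The family $F_k(a,b;a',b')$}

Define a bilinear pairing $\Lambda_+\times\Lambda\to\mathbb{Q}(q,t)$ by
\begin{equation}\label{eq:pair}
(\Ht_\mu[MX]\mid g)\coloneqq\Pi_\mu\,g[B_\mu]\qquad\text{for }\mu\neq\varnothing.
\end{equation}
By \eqref{eq:MK1} it is symmetric on $\Lambda_+\times\Lambda_+$, and by \eqref{eq:he}
\begin{equation}\label{eq:pairhe}
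(h_ae_b\mid g)=\sum_{\mu\vdash a+b}\frac{\Pi_\mu}{w_\mu}\,e_a[B_\mu]\,g[B_\mu]\qquad\text{for }a,b\geq0,\ a+b\geq1.
\end{equation}
By \eqref{eq:eval} and linearity, $(f\mid1)=\lim_{z\to1}f[(1-z)/M]/(1-z)$ for $f\in\Lambda_+$. Hence $(fg\mid1)=(f\mid1)\,g[0]$ for every $g\in\Lambda$. Since $G_k=\Ht_{(k)}[MX]/\Pi_{(k)}$ by \eqref{eq:row}, we have $(G_k\mid1)=1$, and so
\begin{equation}\label{eq:base}
(G_k\,g\mid1)=g[0]\qquad\text{for }k\geq1.
\end{equation}

For $k\geq1$ and integers $a,b,a',b'$, set
\[
F_k(a,b;a',b')\coloneqq t^{a'}\,(G_kh_{a'}e_{b'}\mid h_ae_b).
\]
We are going to write this as an explicit sum of products.

\begin{definition}
A \emph{profile} is a sequence of integers $\pi=(k_0,\dots,k_r;v_1,\dots,v_r)$ with $r\geq0$, $k_i\geq1$ and $0\leq v_i\leq k_i$. For $1\leq i\leq r$ we put $u_i\coloneqq k_i-v_i$, and we define
\[
\wt(\pi)\coloneqq\prod_{i=1}^r t^{\lfloor i/2\rfloor u_i}\,\gamma_{v_i}(k_{i-1},k_i).
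\]
Let $\Prof_k(a,b;a',b')$ be the finite set of profiles with
\[
k_0=k,\qquad\sum_{i\text{ odd}}(u_i,v_i)=(a,b),\qquad\sum_{i\geq2\text{ even}}(u_i,v_i)=(a',b').
\]
\end{definition}

\begin{theorem}\label{thm:F}
For $k\geq1$ and all integers $a,b,a',b'$,
\[
F_k(a,b;a',b')=\sum_{\pi\in\Prof_k(a,b;a',b')}\wt(\pi).
\]
\end{theorem}

\begin{proof}
Both sides vanish if one of $a,b,a',b'$ is negative. Otherwise we use induction on $a+b+a'+b'$. If $a=b=0$, then a profile must have $r=0$, and by \eqref{eq:base} both sides equal $\delta_{a',0}\delta_{b',0}$.

Suppose that $a+b\geq1$, and let $f\coloneqq h_{a'}e_{b'}$. By the symmetry of the pairing,
\begin{align*}
F_k(a,b;a',b')&=t^{a'}(h_ae_b\mid G_kf)\\
\text{(by \eqref{eq:pairhe} and \eqref{eq:pair})}\quad&=t^{a'}\Big(\sum_{\mu\vdash a+b}e_a[B_\mu]\,G_k[B_\mu]\,\Hh_\mu\ \Big|\ f\Big)\\
\text{(by \eqref{eq:sum})}\quad&=t^{a'}\sum_{j\geq1}\sum_{v=0}^j\gamma_v(k,j)\,F_j(a',b';a-j+v,b-v).
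\end{align*}
The sum over profiles obeys the same recursion. Indeed now $r\geq1$, and the profiles with $(k_1,v_1)=(j,v)$ are sent bijectively onto $\Prof_j(a',b';a-j+v,b-v)$ by erasing $k_0$ and $v_1$ and lowering all indices by one. This removes the factor $\gamma_v(k,j)$ from the weight, and it lowers the exponent of $t$ by $\sum_{i\geq2\text{ even}}u_i=a'$.
\end{proof}

The left hand side of \eqref{eq:main} is recovered from this family as follows.

\begin{theorem}\label{thm:total}
For $p\geq0$, $n>\ell\geq0$ and $n\geq d\geq0$,
\[
\sum_{k=1}^{n-\ell}\frac{[n]_q}{[k]_q}F_k(p,n-d;n-k-\ell,\ell)=\frac{[n-\ell]_t}{[n]_t}\langle\Delta_{h_p}\Delta_{e_{n-\ell}}\omega(p_n),e_{n-d}h_d\rangle.
\]
\end{theorem}

\begin{proof}
Let $m\coloneqq n-\ell$. Expanding $h_m=h_m[(1-t)X+tX]$ gives $\sum_{k=1}^mt^{m-k}g_kh_{m-k}=(1-t^m)h_m$. As $\frac{[n]_q}{[k]_q}G_k=(1-q^n)g_k$, the left hand side is
\[
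(1-q^n)(1-t^m)\,(h_me_\ell\mid h_pe_{n-d})=(1-q^n)(1-t^m)\sum_{\mu\vdash n}\frac{\Pi_\mu}{w_\mu}\,e_m[B_\mu]\,h_p[B_\mu]\,e_{n-d}[B_\mu],
\]
where we used \eqref{eq:pairhe}. By \eqref{eq:pn} and \eqref{eq:hook}, so is the right hand side.
\end{proof}

\begin{remark}\label{rmk:F}
Our family is a reindexing of the one in \cite{DIV-Dyck,DIV-square}. Indeed \eqref{eq:Cauchy} and the case $\lambda=(k)$ of \eqref{eq:MK1} give
\begin{equation}\label{eq:ek}
e_m[X[k]_q]=\sum_{\mu\vdash m}\frac{\Pi_\mu}{w_\mu}\,G_k[B_\mu]\,\Ht_\mu\qquad\text{for }m,k\geq1.
\end{equation}
So by \eqref{eq:hook}, \eqref{eq:pairhe} and the symmetry of the pairing (or by \eqref{eq:base}, if $n+p-d=0$),
\[
F_k(p,n-d;n-k-\ell,\ell)=t^{n-k-\ell}\langle\Delta_{h_{n-k-\ell}}\Delta_{e_\ell}e_{n+p-d}[X[k]_q],e_ph_{n-d}\rangle.
\]
The right hand side is called $F_{n,k;p}^{(d,\ell)}$ in \cite{DIV-square}, and its product with $[n]_q/[k]_q$ is called $S_{n,k;p}^{(d,\ell)}$.
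\end{remark}

\section{The Schr\"oder case}\label{sec:Sch}

We first count certain marked words, and then we show that they encode decorated square paths.

\begin{definition}
Let $\sigma\geq0$ be an integer. A \emph{$\sigma$-word} is a nonempty word $\alpha=\alpha_1\cdots\alpha_L$ of nonnegative integers with
\[
\alpha_1\leq\sigma\leq\alpha_L\qquad\text{and}\qquad\alpha_{x+1}\leq\alpha_x+1\quad\text{for }1\leq x<L,
\]
in which some ascents are marked. Here an \emph{ascent} is a pair of adjacent letters with $\alpha_{x+1}=\alpha_x+1$. The second letter of a marked ascent is called a \emph{marked letter}, and it is written with a bar. We set
\[
\inv(\alpha)\coloneqq\#\{(x,y)\mid x<y,\ \alpha_x=\alpha_y+1\}.
\]
\end{definition}

Since $\alpha_1\leq\alpha_L$, the letters increase by at most one at a time even if the word is read cyclically. So their values fill an interval, which contains $\sigma$. If this interval is $\{0,\dots,r\}$, we say that $\alpha$ has profile $(k_0,\dots,k_r;v_1,\dots,v_r)$, where $k_i$ is the number of letters $i$ and $v_i$ is the number of marked letters $i$.

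\begin{lemma}\label{lem:words}
Let $\pi=(k_0,\dots,k_r;v_1,\dots,v_r)$ be a profile and let $0\leq\sigma\leq r$. The sum of $q^{\inv(\alpha)}$ over the $\sigma$-words of profile $\pi$ is
\[
\frac{[k_\sigma]_q}{[k_0]_q}\prod_{i=1}^r\gamma_{v_i}(k_{i-1},k_i).
\]
\end{lemma}

\begin{proof}
We start from the word made of $k_\sigma$ letters $\sigma$, and we insert first the values $\sigma+1,\dots,r$ and then the values $\sigma-1,\dots,0$.

If the largest letter of a $\sigma$-word is $i>\sigma$, then each maximal run of $i$'s comes right after an $i-1$. Erasing these runs leaves a $\sigma$-word, and does not create or destroy any ascent among the other letters. Conversely, in a $\sigma$-word with largest letter $i-1$ we may put any number of $i$'s right after each $i-1$. The $k_{i-1}$ available places have $0,1,\dots,k_{i-1}-1$ letters $i-1$ to their right, and this is what an $i$ put there adds to $\inv$. The $v_i$ marked letters occupy a set of distinct places, where they come first, and the other $k_i-v_i$ letters occupy an arbitrary multiset of places. So this insertion contributes the factor
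\[
e_{v_i}[[k_{i-1}]_q]\,h_{k_i-v_i}[[k_{i-1}]_q]=\gamma_{v_i}(k_{i-1},k_i).
\]

If the smallest letter of a $\sigma$-word is $i-1<\sigma$, then each maximal run of $(i-1)$'s comes right before an $i$, and the mirror argument applies. There are $k_i$ places, with $0,1,\dots,k_i-1$ letters $i$ to their left. They receive $k_{i-1}$ letters, $v_i$ of which begin a marked ascent and so lie in distinct places. By \eqref{eq:flip}, this insertion contributes
\[
\gamma_{v_i}(k_i,k_{i-1})=\frac{[k_i]_q}{[k_{i-1}]_q}\,\gamma_{v_i}(k_{i-1},k_i).
\]
The product of these fractions over $1\leq i\leq\sigma$ is $[k_\sigma]_q/[k_0]_q$.
\end{proof}

Given a decorated square path $P$ of shift $s$, let $\eta_i\coloneqq a_i+s$, and replace row $i$ by the \emph{block}
\[
\begin{cases}
(2\eta_i)&\text{if }i\in\DPeak,\\
(2\eta_i+1)&\text{if }i\in\ZVal,\\
(2\eta_i,\ \overline{2\eta_i+1})&\text{otherwise.}
\end{cases}
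\]
If $i\in\DRise$, mark also the letter $2\eta_i$, which is present because a rise is not a valley. Let $\alpha(P)$ be the concatenation of the blocks. For example, the path in Figure~\ref{fig:path} gives
\[
1\;\big|\;2\,\overline3\;\big|\;\overline4\,\overline5\;\big|\;0\;\big|\;0\,\overline1\;\big|\;2\,\overline3,
\]
a $2$-word with $\inv$ equal to $5$.

\begin{lemma}\label{lem:bij}
The map $P\mapsto\alpha(P)$ is a bijection from the paths of shift $s$ in $\SQE(p,n\backslash k)^{\ast\ell,\circ d}$ to the $2s$-words with profile in $\Prof_k(p,n-d;n-k-\ell,\ell)$. In terms of the profile of $\alpha(P)$,
\[
\area(P)=\sum_{i\geq1}\lfloor i/2\rfloor u_i\qquad\text{and}\qquad\dinv(P)=\inv(\alpha(P))+\sum_{0\leq i<s}k_{2i}.
\]
\end{lemma}

\begin{proof}
A $2s$-word splits in exactly one way into blocks of the three kinds: each marked odd letter is joined to the letter before it. So it suffices to take any sequence of $N$ blocks, read off $a_i=\eta_i-s$ and the disjoint sets $\DPeak$ and $\ZVal$, and compare the conditions defining paths and words.

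The first letter of block $i+1$ minus the last letter of block $i$ is
\[
2(a_{i+1}-a_i)-1+\mathbf{1}_{i\in\DPeak}+\mathbf{1}_{i+1\in\ZVal}.
\]
This is at most $1$ exactly when either $a_{i+1}\leq a_i$, or $a_{i+1}=a_i+1$ with $i\notin\DPeak$ and $i+1\notin\ZVal$. These are the conditions on two consecutive rows of a decorated path. Under them, block $i+1$ begins with an even letter that ends an ascent exactly when $i+1$ is a rise, so the marks on even letters correspond to the choices of $\DRise$. The inequality $\alpha_1\leq2s$ says that $a_1\leq0$, with $a_1<0$ if $1\in\ZVal$. The inequality $\alpha_L\geq2s$ says that $a_N\geq0$. Finally, the smallest letter is $0$ exactly when $\min_ia_i=-s$ and this minimum is attained outside $\ZVal$. Thus decorated square paths of shift $s$ correspond to $2s$-words with smallest letter $0$.

The even letters correspond to the $n$ rows outside $\ZVal$; among them $k$ are equal to $0$ (and unmarked), and $\ell$ are marked. The unmarked odd letters correspond to the $p$ zero valleys, and the marked ones to the $n-d$ rows outside $\ZVal\cup\DPeak$. This gives the stated set of profiles.

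The block of a decorated rise has no unmarked letter. Any other block has exactly one, equal to $2\eta_i$ or $2\eta_i+1$, whence the formula for the area. The two letters of a pair counted by $\inv$ lie in different blocks. A block has an odd letter unless its row is in $\DPeak$, and an even letter unless its row is in $\ZVal$. Hence the pairs with values $(2\eta+1,2\eta)$ are the primary inversions, and those with values $(2\eta+2,2\eta+1)$ are the secondary inversions. The bonus dinv is the number of even letters smaller than $2s$.
\end{proof}

By Remark~\ref{rmk:F}, the two formulas below are \cite[Theorem~4.7]{DIV-Dyck} and \cite[Theorem~7.7]{DIV-square}.

\begin{theorem}\label{thm:refined}
For $p\geq0$, $n>\ell\geq0$, $n\geq d\geq0$ and $k\geq1$,
\begin{align*}
\DD_{q,t}(p,n\backslash k)^{\ast\ell,\circ d}&=F_k(p,n-d;n-k-\ell,\ell),\\
\SQE_{q,t}(p,n\backslash k)^{\ast\ell,\circ d}&=\frac{[n]_q}{[k]_q}F_k(p,n-d;n-k-\ell,\ell).
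\end{align*}
\end{theorem}

\begin{proof}
Fix $\pi=(k_0,\dots,k_r;v_1,\dots,v_r)\in\Prof_k(p,n-d;n-k-\ell,\ell)$. By Lemmas~\ref{lem:words} and~\ref{lem:bij}, the paths of shift $s$ whose word has profile $\pi$ contribute
\[
q^{k_0+k_2+\dots+k_{2s-2}}\,\frac{[k_{2s}]_q}{[k]_q}\,\wt(\pi)
\]
if $0\leq2s\leq r$, and there are none if $2s>r$. For $s=0$ this is $\wt(\pi)$. Since $k_0+k_2+k_4+\dots=n$, the sum over all $s$ is $\frac{[n]_q}{[k]_q}\wt(\pi)$. Now sum over $\pi$ and apply Theorem~\ref{thm:F}.
\end{proof}

The right hand sides vanish for $k>n-\ell$. Summing the second formula over $k$ and using Theorem~\ref{thm:total}, we obtain \eqref{eq:main}.

\begin{theorem}[{\cite[Theorem~7.8]{DIV-square}}]
For $p\geq0$, $n>\ell\geq0$ and $n\geq d\geq0$,
\[
\frac{[n-\ell]_t}{[n]_t}\langle\Delta_{h_p}\Delta_{e_{n-\ell}}\omega(p_n),e_{n-d}h_d\rangle=\SQE_{q,t}(p,n)^{\ast\ell,\circ d}.
\]
\end{theorem}

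A few more lines give the Schr\"oder case of the generalized Delta conjecture. Here $\Delta'_f\Ht_\mu=f[B_\mu-1]\Ht_\mu$.

\begin{corollary}[{\cite[Theorems~3.7 and~4.7]{DIV-Dyck}}]
For $p\geq0$, $n>\ell\geq0$ and $n\geq d\geq0$,
\[
\langle\Delta_{h_p}\Delta'_{e_{n-\ell-1}}e_n,e_{n-d}h_d\rangle=\sum_{k\geq1}\DD_{q,t}(p,n\backslash k)^{\ast\ell,\circ d}.
\]
\end{corollary}

\begin{proof}
Let $A_a\coloneqq\sum_{k\geq1}t^{a-k}G_kh_{a-k}e_{n-a}$. By Theorem~\ref{thm:refined}, the right hand side is $(A_{n-\ell}\mid h_pe_{n-d})$. We have $G_1=Me_1$, while $\gamma_v(1,j)$ is $1$ for $v\leq1$ and $0$ otherwise. So the case $k=1$ of Lemma~\ref{lem:sum} reads
\[
A_a+A_{a+1}=\sum_{\mu\vdash n}MB_\mu\,e_a[B_\mu]\,\Hh_\mu\qquad\text{for }0\leq a\leq n.
\]
Since $A_0=0$ and $e_a[B_\mu]=e_{a-1}[B_\mu-1]+e_a[B_\mu-1]$, induction gives $A_a=\sum_{\mu\vdash n}MB_\mu\,e_{a-1}[B_\mu-1]\,\Hh_\mu$. Hence
\[
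(A_{n-\ell}\mid h_pe_{n-d})=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\,e_{n-\ell-1}[B_\mu-1]\,h_p[B_\mu]\,e_{n-d}[B_\mu],
\]
which is the left hand side by \eqref{eq:hook} and the case $k=1$ of \eqref{eq:ek}.
\end{proof}

\end{document}
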